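\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hl}{H^{\lambda}_{\infty,\ell}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Sharp Riesz summability]{Sharp Riesz summability of Dirichlet series of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hl[\re>0]$ be the Banach space of holomorphic functions on the right half-plane which are $O((1+|s|)^\ell)$ and are generated by a $\lambda$-Dirichlet series. Defant and Schoolmann proved a maximal inequality and a uniform approximation theorem for the Riesz means of order $k>\ell$ on this space. For all $k,\ell>0$ we characterize the frequencies $\lambda$ for which the maximal inequality holds. For all $k\ge0$, $\ell>0$ and all $\lambda$ we find the largest open half-plane of approximation.

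At the critical order $k=\ell$, the norm of the $x$th Riesz mean is comparable to $1+x^{-\ell}N_\ell(x)$. Here $N_\ell(x)$ is the length of the longest chain of $\lambda_n$'s approaching $x$ at least geometrically, from the left if $\ell\notin\N$ and from alternating sides if $\ell\in\N$. This gives a necessary and sufficient condition for Bohr's theorem of any positive order. The condition follows from Bayart's condition (NC), which answers a question of Defant and Schoolmann and of Debrouwere and Tranoy.
\end{abstract}

\maketitle

\tableofcontents

\section{\bf Introduction}

A frequency is a strictly increasing sequence $\lambda=(\lambda_n)$ of non-negative numbers tending to infinity. The sum of a $\lambda$-Dirichlet series $D=\sum a_ne^{-\lambda_ns}$ often continues holomorphically beyond the half-plane of convergence. Where the continuation has polynomial growth, it can be recovered from the Riesz means
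\[
R_x^{\lambda,k}(D)(s)=\sum_{\lambda_n<x}a_n\Big(1-\frac{\lambda_n}{x}\Big)^ke^{-\lambda_ns},\qquad x>0,
\]
provided that the order $k$ is large enough \cite{HR}. This article determines how large $k$ has to be for a given frequency.

\smallskip

We use the setting of Defant and Schoolmann \cite{DS}. The series $D$ is a $\lambda$-Riesz germ of a holomorphic function $f\colon[\re>0]\to\C$ if its Riesz means of some order converge to $f$ on some half-plane. The function and its germ determine each other. So we may write $a_n(f)$ and $R_x^{\lambda,k}(f)$, and we denote by $\sigma_c^{\lambda,k}(f)$ the abscissa of $(\lambda,k)$-Riesz summability of the germ. For $\ell\ge0$, the functions with a $\lambda$-Riesz germ and
\[
\|f\|_{\infty,\ell}=\sup_{\re s>0}\frac{|f(s)|}{(1+|s|)^\ell}<\infty
\]
form a Banach space $\Hl=\Hl[\re>0]$, see \cite[Theorem~3.16]{DS}. We write $\|T\|_\ell$ for the norm of an operator $T$ on this space.

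The main results of \cite{DS} (Theorems~3.6 and~3.7) strengthen a theorem of M.~Riesz \cite[Theorem~41]{HR}. For $k>\ell$ they give the maximal inequality
\begin{equation}\label{max}
\sup_{x>0}\|R_x^{\lambda,k}\|_\ell<\infty
\end{equation}
and, for every $u>0$, the uniform approximation
\begin{equation}\label{approx}
\varepsilon_{k,\ell}(u,x):=\sup_{\|f\|_{\infty,\ell}\le1}\big\|f(u+\cdot)-R_x^{\lambda,k}(f)(u+\cdot)\big\|_{\infty,\ell}\to0\quad\text{as }x\to\infty.
\end{equation}
Our subject is the remaining range $k\le\ell$, where both statements depend on $\lambda$.

\bigskip

\noindent{\bf More background.}
One says that $\lambda$ satisfies \emph{Bohr's theorem of order $\ell$} if $\sigma_c^{\lambda,\ell}(f)\le0$ for all $f\in\Hl$. For $\ell=0$ this is equivalent to the classical theorem of Bohr on uniform convergence (see \cite[Theorem~3.23]{DS}). Bohr \cite{Bohr}, Landau \cite{Landau} and Bayart \cite{Bayart} proved that theorem under the successively weaker conditions
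\begin{gather}
\exists\,\beta,c>0\ \forall\,n\colon\quad\lambda_{n+1}-\lambda_n\ge ce^{-\beta\lambda_n},\tag{BC}\\
\forall\,\delta>0\ \exists\,c>0\ \forall\,n\colon\quad\lambda_{n+1}-\lambda_n\ge ce^{-e^{\delta\lambda_n}},\tag{LC}\\
\forall\,\delta>0\ \exists\,C>0\ \forall\,n\ \exists\,m>n\colon\quad\log\frac{\lambda_m+\lambda_n}{\lambda_m-\lambda_n}+(m-n)\le Ce^{\delta\lambda_n}.\tag{NC}
\end{gather}

For $\ell>0$, Defant and Schoolmann proved Bohr's theorem of order $\ell$ under (BC) in \cite[Theorem~3.26]{DS}, and asked whether (LC) or (NC) suffices. They later settled the case of (LC); see the account in the introduction of \cite{DT}. The strongest result known to us is due to Debrouwere and Tranoy \cite{DT}. They prove Bohr's theorem of every order under a condition (SNC) which lies strictly between (LC) and (NC), and they leave the case of (NC) open. All these results give sufficient conditions only.

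\bigskip

\noindent{\bf Main results.}
Put $\Lambda=\{\lambda_n\colon n\in\N\}$. We measure the clustering of $\Lambda$ in two ways, one for $k=\ell$ and one for $k<\ell$.

A \emph{chain at $x$} is a sequence $v_1,\dots,v_N$ in $\Lambda\setminus\{x\}$ such that
\[
|v_1-x|\le1\qquad\text{and}\qquad|v_{j+1}-x|\le\tfrac12|v_j-x|\quad(1\le j<N).
\]
Let $N^-(x)$ be the maximal length of a chain at $x$ which lies to the left of $x$. Let $N^\pm(x)$ be the maximal length of a chain at $x$ for which the signs of $v_j-x$ alternate. Both are $0$ if there is no such chain. For $\ell>0$ we put
\[
N_\ell(x)=\begin{cases}N^-(x)&\text{if }\ell\notin\N,\\ N^\pm(x)&\text{if }\ell\in\N.\end{cases}
\]

Next, list the numbers $\min\{1,|v-\lambda_n|\}$, $v\in\Lambda\setminus\{\lambda_n\}$, as $\delta_{n,1}\le\delta_{n,2}\le\dots$, with repetitions. For $0\le k\le\ell$ define
\[
G_n(k,\ell)=\prod_{j\ge1}\delta_{n,j}^{-\theta_j},\qquad\text{where $\theta_j$ is the length of $[j-1,j]\cap[k,\ell]$.}
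\]
For instance, $G_n(\frac12,2)=\delta_{n,1}^{-1/2}\delta_{n,2}^{-1}$. Note that $G_n\ge1$, and that $G_n(k,\ell)=G_n(k,\kappa)G_n(\kappa,\ell)$ for $k\le\kappa\le\ell$.

Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on the orders $k$ and $\ell$, and not on $\lambda$.

\begin{Theo}\label{norms}
Let $\lambda$ be any frequency and $\ell>0$.
\begin{itemize}
\item[(1)] For all $x\ge\max\{1,2\lambda_1\}$
\[
\|R_x^{\lambda,\ell}\|_\ell\asymp1+x^{-\ell}N_\ell(x).
\]
\item[(2)] If $0<k<\ell$, then (with $\max\emptyset=0$)
\begin{align*}
\|R_x^{\lambda,k}\|_\ell&\lesssim1+x^{-k}\max_{|\lambda_n-x|\le1}G_n(k,\ell)&&(x\ge1),\\
\sup_{|x-\lambda_n|\le1}\|R_x^{\lambda,k}\|_\ell&\gtrsim\lambda_n^{-k}G_n(k,\ell)&&(\lambda_n\ge2).
\end{align*}
Both estimates hold for $k=0$ if the summand $1$ is replaced by $\log(1+x)$.
\end{itemize}
\end{Theo}

This decides the maximal inequality for all positive orders.

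\begin{Coro}\label{maxchar}
Let $0<k\le\ell$. Then \eqref{max} holds if and only if
\[
N_\ell(x)=O(x^\ell)\ \text{ in the case }k=\ell,\qquad G_n(k,\ell)=O(\lambda_n^k)\ \text{ in the case }k<\ell.
\]
\end{Coro}

For ordinary Dirichlet series we find $\|R_x^{\lambda,\ell}\|_\ell\asymp1+x^{1-\ell}$. So in this case \eqref{max} extends to $k=\ell$ exactly when $\ell\ge1$.

To describe the range of \eqref{approx}, define for $k\ge0$ and $\ell>0$
\[
\sigma_\lambda(k,\ell)=\begin{cases}
0&\text{if }k>\ell,\\[1ex]
\displaystyle\limsup_{x\to\infty}\frac{\log(1+N_\ell(x))}{x}&\text{if }k=\ell,\\[2.5ex]
\displaystyle\limsup_{n\to\infty}\frac{\log G_n(k,\ell)}{\lambda_n}&\text{if }k<\ell.
\end{cases}
\]

\begin{Theo}\label{abscissa}
Let $\lambda$ be any frequency, $k\ge0$ and $\ell>0$.
\begin{itemize}
\item[(1)] If $u>\sigma_\lambda(k,\ell)$, then $\varepsilon_{k,\ell}(u,x)=O(1/x)$. For $k>0$ this rate is exact.
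\item[(2)] If $0<u<\sigma_\lambda(k,\ell)$, then $\limsup_{x\to\infty}\varepsilon_{k,\ell}(u,x)=\infty$.
\item[(3)] Every $f\in\Hl$ satisfies $\sigma_c^{\lambda,k}(f)\le\sigma_\lambda(k,\ell)$, with equality on a residual subset of $\Hl$.
\end{itemize}
\end{Theo}

In particular, Bohr's theorems of the orders $\ell\ge0$ amount to exactly three different properties of a frequency.

\begin{Theo}\label{bohr}
A frequency satisfies Bohr's theorem of order $\ell>0$ if and only if $\log(1+N_\ell(x))=o(x)$. Moreover, each of the following statements implies the next one:
\begin{itemize}
\item[(a)] $\lambda$ is a finite union of frequencies with {\rm(NC)}.
\item[(b)] $\lambda$ satisfies Bohr's theorem of some (equivalently, every) order $\ell\notin\N_0$.
\item[(c)] $\lambda$ satisfies Bohr's theorem of some (equivalently, every) order $\ell\in\N$.
\item[(d)] $\lambda$ satisfies Bohr's theorem of order $0$.
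\end{itemize}
The implications {\rm(c)}$\Rightarrow${\rm(b)} and {\rm(d)}$\Rightarrow${\rm(c)} are false.
\end{Theo}

We also obtain the exact order of the coefficient functionals (Theorem~\ref{coeff}), and a version of Theorem~\ref{abscissa} for functions of uniform order at most $\ell$, which includes $\ell=0$ (Corollary~\ref{order}).

\bigskip

\noindent{\bf Outlook.}
Two cases are not characterized here: the classical case $k=\ell=0$, and the maximal inequality for $k=0$. Neither is decided by the quantities above. Bohr's theorem of order $0$ fails for some frequencies (Neder; see \cite{DT}). But it holds for all $\Q$-linearly independent ones, and hence after an arbitrarily small perturbation. As for \eqref{max} with $k=0$, the frequencies $(n)$ and $(2^n)$ both have $\delta_{n,j}=1$, and their spaces consist of bounded power series by \cite[Proposition~3.3]{DS}. The partial sum operators are not uniformly bounded for $(n)$, whereas for $(2^n)$ they are, by Sidon's theorem.

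\bigskip

\noindent{\bf Structure of the article.}
Section~\ref{multipliers} reduces the problem to the part of the Riesz weight near $x$. Theorem~\ref{norms} and Corollary~\ref{maxchar} are proved in Section~\ref{normsection}, and Theorems~\ref{abscissa} and~\ref{bohr} in Section~\ref{approxsection}. The appendix contains the proofs of two known tools.

\section{\bf Riesz means as multipliers}\label{multipliers}

\subsection{Multipliers}
Let $\varphi\colon\R\to\C$ vanish at all but finitely many points of $\Lambda$. For $\ell\ge0$ and $f\in\Hl$ put
\[
\langle f,\varphi\rangle=\sum_na_n(f)\varphi(\lambda_n),\qquad M_\varphi f(s)=\sum_na_n(f)\varphi(\lambda_n)e^{-\lambda_ns},
\]
and
\[
\|\varphi\|_{\lambda,\ell}=\sup\{|\langle f,\varphi\rangle|\colon\|f\|_{\infty,\ell}\le1\}.
\]
This quantity depends only on the restriction of $\varphi$ to $\Lambda$. For $\varphi\in C_c^\infty(\R)$ let $\widehat\varphi(t)=\int\varphi(y)e^{-ity}dy$ and
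\[
\|\varphi\|_{A_\ell}=\frac1{2\pi}\int_\R|\widehat\varphi(t)|(1+|t|)^\ell\,dt.
\]
A substitution gives, for $x\in\R$ and $r>0$,
\begin{equation}\label{scale}
\Big\|\varphi\Big(\pm\frac{\cdot-x}{r}\Big)\Big\|_{A_\ell}\le\max\{1,r^{-\ell}\}\,\|\varphi\|_{A_\ell}.
\end{equation}
If $\varphi$ is supported in an interval of length $2$, then integration by parts gives
\begin{equation}\label{smooth}
\|\varphi\|_{A_\ell}\lesssim\max_{0\le j\le\lceil\ell\rceil+2}\|\varphi^{(j)}\|_\infty.
\end{equation}

The following lemma is a form of Saksman's vertical convolution formula. For general frequencies it is due to Bayart \cite[Theorem~2.4]{Bayart} if $\ell=0$, and to Debrouwere and Tranoy \cite[Proposition~3.1]{DT} if $\ell>0$. A short proof is included in the appendix.

\begin{Lemm}\label{saksman}
For $\varphi\in C_c^\infty(\R)$ we have $\|\varphi\|_{\lambda,\ell}\le\|\varphi\|_{A_\ell}$.
\end{Lemm}

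In particular, the coefficient functionals are continuous, and $\|\varphi\|_{\lambda,\ell}$ is always finite. Moreover,
\begin{equation}\label{opnorm}
\|M_\varphi\|_\ell=\|\varphi\|_{\lambda,\ell},\qquad\text{and hence}\qquad\|\varphi_1\varphi_2\|_{\lambda,\ell}\le\|\varphi_1\|_{\lambda,\ell}\|\varphi_2\|_{\lambda,\ell}.
\end{equation}
Indeed, for $\re w>0$ we have $M_\varphi f(w)=\langle f(w+\cdot),\varphi\rangle$ and $\|f(w+\cdot)\|_{\infty,\ell}\le(1+|w|)^\ell\|f\|_{\infty,\ell}$. This gives one inequality, and letting $w\to0$ gives the other.

\subsection{Divided differences}
For a set $B$ of $j+1$ real numbers let
\[
h[B]=\sum_{v\in B}\frac{h(v)}{\prod_{w\in B\setminus\{v\}}(v-w)}
\]
be the divided difference of the function $h$. Besides Newton's interpolation formula we use two standard facts (see \cite{deBoor}). By the Hermite--Genocchi formula there is a probability measure $\nu_B$ on the convex hull of $B$ such that
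\begin{equation}\label{HG}
h[B]=\frac1{j!}\int h^{(j)}\,d\nu_B
\end{equation}
whenever $h$ is of class $C^j$ on this interval. For $j\ge1$ we also have
\begin{equation}\label{recursion}
h[B]=\frac{h[B\setminus\{\min B\}]-h[B\setminus\{\max B\}]}{\diam B}.
\end{equation}

For $B\subset\Lambda$ let $P_B(s)$ be the divided difference of $v\mapsto e^{-vs}$ on $B$. These Dirichlet polynomials were used as test functions for coefficient bounds in \cite[Section~5]{DT}. They satisfy $\langle P_B,\varphi\rangle=\varphi[B]$, and by \eqref{HG} and \eqref{recursion}
\begin{equation}\label{PB}
|P_B(it)|\le|t|^j\qquad\text{and, if $j\ge1$,}\qquad|P_B(it)|\le\frac{2|t|^{j-1}}{\diam B}.
\end{equation}
Estimates on the imaginary line are enough for us. For every Dirichlet polynomial $P$, the maximum principle for the bounded function $P(s)(1+s)^{-\ell}$ on $[\re\ge0]$ gives
\begin{equation}\label{PL}
\|P\|_{\infty,\ell}\le\sup_{t\in\R}\frac{|P(it)|}{\max\{1,|t|\}^\ell}.
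\end{equation}

\subsection{Localization}
Let $w_+^k$ be $w^k$ for $w>0$ and $0$ for $w\le0$, also when $k=0$. Fix $\chi\in C_c^\infty((-1,1))$ with $\chi=1$ on $[-\frac12,\frac12]$. Given $x$ and $k$, we always write
\[
g(v)=(x-v)_+^k,\qquad\chi_j(v)=\chi(2^j(x-v)),\qquad\psi_j=\chi_j-\chi_{j+1}\quad(j\in\Z).
\]
Thus $R_x^{\lambda,k}=x^{-k}M_g$, and $\psi_j(v)=0$ unless $2^{-j-2}<|x-v|<2^{-j}$. We have $g\psi_j=2^{-jk}\phi(2^j(x-\cdot))$ with the smooth function $\phi(w)=w_+^k(\chi(w)-\chi(2w))$. So by \eqref{scale} and Lemma~\ref{saksman}
\begin{equation}\label{piece}
\|g\psi_j\|_{\lambda,\ell}\lesssim2^{-jk}\max\{1,2^{j\ell}\}.
\end{equation}
The part of $g$ near $x$ is
\begin{equation}\label{edge}
g\chi_0=\sum_{j\ge0}g\psi_j,
\end{equation}
where all but finitely many terms vanish on $\Lambda$. We put
\[
E_{k,\ell}(x)=\|g\chi_0\|_{\lambda,\ell}.
\]

\begin{Lemm}\label{local}
For $k,\ell\ge0$ and $x\ge1$
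\[
x^{-k}E_{k,\ell}(x)\lesssim\|R_x^{\lambda,k}\|_\ell\lesssim x^{-k}E_{k,\ell}(x)+\begin{cases}1&\text{if }k>0,\\ \log(1+x)&\text{if }k=0.\end{cases}
\]
If also $x\ge2\lambda_1$, then $\|R_x^{\lambda,k}\|_\ell\ge2^{-k}$.
\end{Lemm}

\begin{proof}
The first inequality follows from \eqref{opnorm}, since $\|\chi_0\|_{\lambda,\ell}\le\|\chi\|_{A_\ell}$. For the second, choose $J\in\N$ with $2x\le2^J<4x$. On $[0,\infty)$ we have
\[
g=g\chi_{-J}=g\chi_0+\sum_{j=1}^Jg\psi_{-j},
\]
and by \eqref{piece} the last sum has norm $\lesssim\sum_{j=1}^J2^{jk}$. Finally, $(1-\lambda_1/x)^k$ is an eigenvalue of $R_x^{\lambda,k}$ for $x>\lambda_1$.
\end{proof}

For $k>\ell$, summing \eqref{piece} gives $E_{k,\ell}(x)\lesssim1$, which recovers \eqref{max}.

\section{\bf Norms of Riesz means}\label{normsection}

\subsection{The critical order}
In this subsection $k=\ell$. By Lemma~\ref{local}, part~(1) of Theorem~\ref{norms} follows from the next result.

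\begin{Theo}\label{critical}
For $\ell>0$ and $x>0$
\[
1+E_{\ell,\ell}(x)\asymp1+N_\ell(x).
\]
Moreover, $E_{0,0}(x)\lesssim1+N^\pm(x)$.
\end{Theo}

Each term of \eqref{edge} now has norm $\lesssim1$, so the task is to count the terms that matter. The integers are special because $(x-v)^\ell$ is then smooth across $v=x$, which allows many terms to be merged into one.

\begin{proof}[Proof of the upper estimates]
Call $j\in\N_0$ a \emph{left index} if some $v\in\Lambda$ satisfies $2^{-j-2}<x-v<2^{-j}$, and a \emph{right index} if some $v\in\Lambda$ satisfies $2^{-j-2}<v-x<2^{-j}$. An index may be of both kinds, and there are finitely many of each kind. If a sequence of such indices increases in steps of at least $3$, then the corresponding points form a chain at $x$.

Splitting into residue classes modulo $3$, we see that there are at most $3N^-(x)$ left indices. For all other $j$ the function $g\psi_j$ vanishes on $\Lambda$. Hence $E_{\ell,\ell}(x)\lesssim N^-(x)$ by \eqref{piece}.

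Now let $\ell\in\N_0$. We claim that
\begin{equation}\label{run}
\Big\|\sum_{j=a}^bg\psi_j\Big\|_{\lambda,\ell}\lesssim1
\end{equation}
whenever $\{a,\dots,b\}\subset\N_0$ contains no left index or contains no right index. In the first case the sum vanishes on $\Lambda$. In the second case $\sum_{j=a}^b\psi_j=\chi_a-\chi_{b+1}$ vanishes on $\Lambda\cap[x,\infty)$. So on $\Lambda$ the sum in \eqref{run} equals
\[
(x-\cdot)^\ell\chi_a-(x-\cdot)^\ell\chi_{b+1}.
\]
Both terms have $A_\ell$-norm $\lesssim1$, by \eqref{scale} applied to the smooth function $w^\ell\chi(w)$. This proves \eqref{run}.

Starting at $0$, cut off consecutive intervals $I_1,I_2,\dots,I_M$ of $\N_0$, each as short as possible subject to containing a left and a right index. Stop when the remaining indices lack one of the two kinds. Then \eqref{run} applies to each $I_q$ without its last element, and \eqref{piece} applies to that element. Also \eqref{run} applies to the remaining indices, of which only finitely many contribute. Therefore $E_{\ell,\ell}(x)\lesssim1+M$.

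Finally, choose a left index in $I_1$, a right index in $I_4$, a left index in $I_7$, and so on. The corresponding points form an alternating chain, so $M\le3N^\pm(x)$.
\end{proof}

\begin{proof}[Proof of the lower estimate]
Let $m=\lceil\ell\rceil\ge1$ and $N=N_\ell(x)$. We may assume that $N>2m+2$. Take a chain of length $N$ as in the definition of $N_\ell(x)$, and discard its first point. Then $\chi_0=1$ at all remaining points. From these form
\[
M=\Big\lfloor\frac{N-1}{2m+2}\Big\rfloor
\]
consecutive groups of $2m+2$ points. In the $q$th group select a set $B_q$ of $m+1$ points as follows. If $\ell\notin\N$, any choice will do. If $\ell\in\N$, take the points to the left of $x$ for odd $q$, and those to the right of $x$ for even $q$.

Put $r_q=\max_{v\in B_q}|v-x|$. Then $r_{q+1}\le r_q/2$ and $\diam B_q\ge r_q/2$. So for $t\ne0$ we have by \eqref{PB}
\begin{equation}\label{block}
|P_{B_q}(it)|\le|t|^m\min\Big\{1,\frac4{r_q|t|}\Big\},
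\end{equation}
and for $\alpha,\beta>0$
\begin{equation}\label{geometric}
\sum_{q=1}^M\min\big\{(r_q|t|)^\alpha,(r_q|t|)^{-\beta}\big\}\le\frac1{1-2^{-\alpha}}+\frac1{1-2^{-\beta}}.
\end{equation}
By \eqref{PL} it suffices to find a $\lambda$-Dirichlet polynomial $P$ with
\[
|P(it)|\lesssim|t|^\ell\qquad\text{and}\qquad|\langle P,g\chi_0\rangle|\gtrsim M.
\]

\smallskip
\noindent\emph{The case $\ell\notin\N$.} Let $P=\sum_{q=1}^Mr_q^{m-\ell}P_{B_q}$. Since $m-1<\ell<m$, \eqref{block} and \eqref{geometric} give
\[
|P(it)|\le4|t|^\ell\sum_{q=1}^M\min\big\{(r_q|t|)^{m-\ell},(r_q|t|)^{m-1-\ell}\big\}\lesssim|t|^\ell.
\]
The convex hull of $B_q$ lies in $[x-r_q,x)$, and there
\[
\frac{(-1)^m}{m!}g^{(m)}(v)=\binom\ell m(x-v)^{\ell-m}\ge\binom\ell mr_q^{\ell-m}>0.
\]
Hence $(-1)^m\langle P,g\chi_0\rangle\ge\binom\ell mM$ by \eqref{HG}.

\smallskip
\noindent\emph{The case $\ell=m$.} Let $P=\sum_{q=1}^M(-1)^qP_{B_q}$. We have $g[B_q]=(-1)^m$ for odd $q$ and $g[B_q]=0$ for even $q$. So $|\langle P,g\chi_0\rangle|\ge M/2$. By \eqref{HG}
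\[
P_{B_q}(it)=\frac{(-it)^m}{m!}e^{-itx}\gamma_q(t),\qquad\gamma_q(t)=\int e^{it(x-v)}\,d\nu_{B_q}(v).
\]
Here $|\gamma_q(t)-1|\le r_q|t|$, and $|\gamma_q(t)|\le4\,m!/(r_q|t|)$ by \eqref{block}. We use the first bound if $r_q|t|\le1$ and the second otherwise, and obtain
\[
\Big|\sum_{q=1}^M(-1)^q\gamma_q(t)\Big|\le\Big|\sum_{q\colon r_q|t|\le1}(-1)^q\Big|+4\,m!\sum_{q=1}^M\min\Big\{r_q|t|,\frac1{r_q|t|}\Big\}.
\]
The first sum on the right runs over consecutive integers, so its modulus is at most $1$. The second is bounded by \eqref{geometric}. Thus $|P(it)|\lesssim|t|^m$.
\end{proof}

\subsection{Coefficient functionals}
Debrouwere and Tranoy \cite[Section~5]{DT} proved that $|a_n(f)|\lesssim\delta_{n,1}^{-\ell}\|f\|_{\infty,\ell}$. They showed that this is optimal if $\ell\le1$, or if consecutive gaps of $\lambda$ are comparable. We need the exact order in all cases.

\begin{Theo}\label{coeff}
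For $\ell>0$ and $n\in\N$
\[
\sup_{\|f\|_{\infty,\ell}\le1}|a_n(f)|\asymp G_n(0,\ell).
\]
The lower estimate is attained by a $\lambda$-Dirichlet polynomial whose exponents lie in $(\lambda_n-1,\lambda_n+1)$.
\end{Theo}

The upper estimate uses the following peak functions.

\begin{Lemm}\label{peak}
Let $\kappa>0$, $m=\lceil\kappa\rceil$ and $\delta=\delta_{n,m}$. There is a polynomial $Q$ of degree less than $m$, with coefficients bounded by $2^m$, such that
\[
\varphi(v)=G_n(0,\kappa)\,\delta^\kappa\,(Q\chi)\Big(\frac{v-\lambda_n}\delta\Big)
\]
equals $1$ at $\lambda_n$ and vanishes on the rest of $\Lambda$.
\end{Lemm}

\begin{proof}
Let $\lambda_n+\delta w_j$, $1\le j\le p$, be the points of $\Lambda$ with $0<|w_j|<1$, ordered by increasing $|w_j|$. Then $p<m$. Moreover, $\delta_{n,j}=\delta|w_j|$ for $j\le p$, and $\delta_{n,j}=\delta$ for $p<j\le m$. Hence
\[
G_n(0,\kappa)\,\delta^\kappa=\prod_{j=1}^{m-1}\frac\delta{\delta_{n,j}}=\prod_{j=1}^p\frac1{|w_j|}.
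\]
Take $Q(w)=\pm\prod_{j=1}^p(w-w_j)$, with the sign that makes $Q(0)$ positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coeff}]
Let $\varphi$ be the function from Lemma~\ref{peak} with $\kappa=\ell$. By \eqref{scale} and \eqref{smooth} we have $\|\varphi\|_{A_\ell}\lesssim G_n(0,\ell)$, and Lemma~\ref{saksman} gives the upper estimate.

Now let $m=\lceil\ell\rceil$ and $\delta=\delta_{n,m}$. Let $B$ consist of $\lambda_n$ and of those among its $m$ nearest neighbours in $\Lambda$ which are at distance less than $1$. Then
\[
|a_n(P_B)|=\prod_{j=1}^m\delta_{n,j}^{-1}=G_n(0,\ell)\,\delta^{\ell-m},
\]
so it suffices to show that $\|P_B\|_{\infty,\ell}\le2\delta^{\ell-m}$. If $B$ has at most $m$ points, then $\|P_B\|_{\infty,\ell}\le1$ by \eqref{PB} and \eqref{PL}. Otherwise $\diam B\ge\delta$, and
\[
|P_B(it)|\le\min\{|t|^m,\,2|t|^{m-1}/\delta\}\le2\delta^{\ell-m}|t|^\ell.\qedhere
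\]
\end{proof}

\subsection{Below the critical order}
Part~(2) of Theorem~\ref{norms} rests on two lemmas. The first is a limitation theorem in the tradition of \cite[Theorems~21 and~22]{HR}; see also \cite{Russell} for the use of divided differences with Riesz means of integer order. For $y\in\R$ write
\[
S_y^k(f)=\sum_na_n(f)(y-\lambda_n)_+^k.
\]

\begin{Lemm}\label{limitation}
For $k\ge0$, every $\lambda$-Dirichlet polynomial $P$ and every $n$
\[
|a_n(P)|\lesssim G_n(0,k)\sup_{y\le\lambda_n+1}|S_y^k(P)|.
\]
\end{Lemm}

\begin{proof}
For $k=0$ the coefficient is a difference of two partial sums. Let $k>0$, and take $\delta$, $Q$ and $\varphi$ from Lemma~\ref{peak} with $\kappa=k$. By Lemma~\ref{weyl} of the appendix,
\[
(Q\chi)(w)=\int_{-\infty}^1h(y)(y-w)_+^k\,dy
\]
with an integrable function $h$ which depends linearly on $Q$. Since the degree and the coefficients of $Q$ are bounded, $\|h\|_1\lesssim1$. Substituting $w=(v-\lambda_n)/\delta$, we obtain
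\[
a_n(P)=\langle P,\varphi\rangle=G_n(0,k)\int_{-\infty}^1h(y)\,S^k_{\lambda_n+\delta y}(P)\,dy.\qedhere
\]
\end{proof}

\begin{Lemm}\label{below}
Let $0\le k<\ell$ and $x>0$, and let $\lambda_n$ be a point of $\Lambda$ nearest to $x$. Then $E_{k,\ell}(x)\lesssim G_n(k,\ell)$.
\end{Lemm}

\begin{proof}
We fix $k$ and use induction on $m=\lceil\ell\rceil$. So we may assume that
\begin{equation}\label{induction}
E_{k,j}(x)\lesssim G_n(k,j)\qquad\text{for all integers $j$ with }k<j<m.
\end{equation}
In the first step of the induction there is no such integer.

Let $\delta=\delta_{n,m}$, and choose $J\in\N$ such that $r=2^{-J}$ satisfies $\delta/4<r\le\delta/2$. Since $\delta_{n,j}<4r$ for $j\le m$,
\begin{equation}\label{rG}
r^{\kappa-\ell}\le4^\ell G_n(\kappa,\ell)\qquad(0\le\kappa\le\ell).
\end{equation}
We split
\[
g\chi_0=\sum_{j=0}^{J-1}g\psi_j+g\chi_J.
\]
By \eqref{piece} and \eqref{rG} the sum has norm $\lesssim r^{k-\ell}\lesssim G_n(k,\ell)$.

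It remains to treat $g\chi_J$. Let $v_0,\dots,v_p$ be the points of $\Lambda$ in $(x-r,x+r)$; if there are none, we are done. One of them is $\lambda_n$, and the others are at distance less than $\delta$ from it. So $p<m$. Put $B_j=\{v_0,\dots,v_j\}$ and $\omega_j(v)=(v-v_0)\cdots(v-v_{j-1})$. By Newton's formula
\[
g\chi_J=\sum_{j=0}^pg[B_j]\,\omega_j\chi_J\qquad\text{on }\Lambda.
\]
In the variable $w=(x-v)/r$, the function $r^{-j}\omega_j$ is a polynomial of degree $j$ with coefficients bounded by $2^j$. Hence $\|\omega_j\chi_J\|_{A_\ell}\lesssim r^{j-\ell}$ by \eqref{scale} and \eqref{smooth}, and it suffices to prove
\begin{equation}\label{goal}
|g[B_j]|\,r^{j-\ell}\lesssim G_n(k,\ell)\qquad(0\le j\le p).
\end{equation}

If $j\le k$, then $|g[B_j]|\lesssim r^{k-j}$. This is clear for $j=0$. For $1\le j\le k$ it follows from \eqref{recursion} and \eqref{HG}, because $g^{(j-1)}$ is Lipschitz on $(x-r,x+r)$ with constant $\lesssim r^{k-j}$. So \eqref{goal} follows from \eqref{rG} with $\kappa=k$.

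If $j>k$, we use that $\chi_0=1$ on $B_j$, and that $\|P_{B_j}\|_{\infty,j}\le1$ by \eqref{PB} and \eqref{PL}. With \eqref{induction} this gives
\[
|g[B_j]|=|\langle P_{B_j},g\chi_0\rangle|\le E_{k,j}(x)\lesssim G_n(k,j).
\]
Now \eqref{goal} follows from \eqref{rG} with $\kappa=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{norms},(2)]
Let $0\le k<\ell$. If $\Lambda$ does not meet $[x-1,x+1]$, then $E_{k,\ell}(x)=0$. So the upper estimate follows from Lemmas~\ref{local} and~\ref{below}.

For the lower estimate let $\lambda_n\ge2$. Take the polynomial $P$ from Theorem~\ref{coeff}, normalized by $\|P\|_{\infty,\ell}=1$. Then $S_y^k(P)=0$ for $y\le\lambda_n-1$, and $|S_y^k(P)|\le y^k\|R_y^{\lambda,k}\|_\ell$ for $y>0$. By Lemma~\ref{limitation}
\[
G_n(0,\ell)\lesssim|a_n(P)|\lesssim G_n(0,k)\,\lambda_n^k\sup_{|y-\lambda_n|\le1}\|R_y^{\lambda,k}\|_\ell.
\]
Dividing by $G_n(0,k)\lambda_n^k$ completes the proof.
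\end{proof}

\subsection{The maximal inequality}
Since the coefficient functionals are continuous, $\|R_x^{\lambda,k}\|_\ell$ is bounded on bounded sets of $x$'s. So Corollary~\ref{maxchar} is immediate from Theorem~\ref{norms}. We work out two cases, always with $k,\ell>0$.

\begin{Exam}
Let $\lambda=(\log n)$. For large $x$ the gaps of $\Lambda$ near $x$ are comparable to $e^{-x}$. The last two points of a chain of length $N\ge2$ are at most $2^{3-N}$ apart, so $N_\ell(x)\lesssim x$. Conversely, each interval $x\pm(4^{-j},2\cdot4^{-j})$ with $j\ge1$ and $4^{-j}\ge Ce^{-x}$ meets $\Lambda$, so $N_\ell(x)\gtrsim x$. Therefore
\[
\|R_x^{\lambda,\ell}\|_\ell\asymp1+x^{1-\ell}\qquad(x\ge1).
\]
For $k<\ell$ we have $G_n(k,\ell)\asymp n^{\ell-k}$. So \eqref{max} holds if and only if $k>\ell$ or $k=\ell\ge1$.
\end{Exam}

\begin{Exam}
Let $\lambda=(n^\alpha)$ with $0<\alpha<1$. With constants that also depend on $\alpha$, we have $G_n(k,\ell)\asymp n^{(1-\alpha)(\ell-k)}$ and, as above, $N_\ell(x)\asymp\log x$ for large $x$. So \eqref{max} holds if and only if $k\ge(1-\alpha)\ell$.
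\end{Exam}

\section{\bf Approximation and summability}\label{approxsection}

\subsection{The error of Riesz approximation}
Up to a term of size $1/x$, the error in \eqref{approx} is determined by the norm of the Riesz mean.

\begin{Prop}\label{error}
Let $k,\ell\ge0$ and $u>0$. For $x\ge1$, with constants depending only on $k$, $\ell$ and $u$,
\[
\frac1x+\varepsilon_{k,\ell}(u,x)\asymp\frac1x+e^{-ux}\|R_x^{\lambda,k}\|_\ell.
\]
If $k>0$, then $\liminf_{x\to\infty}x\,\varepsilon_{k,\ell}(u,x)>0$.
\end{Prop}

\begin{proof}
Let $T_uf=f(u+\cdot)$, so that $\varepsilon_{k,\ell}(u,x)=\|T_u-T_uR_x^{\lambda,k}\|_\ell$. Put $e_u(v)=e^{-uv}$ and $b=x^{-k}g\,(1-\chi_0)$. Then $b$ is smooth and
\begin{equation}\label{split}
T_uR_x^{\lambda,k}=M_{e_ub}+x^{-k}M_{e_ug\chi_0}.
\end{equation}
We first show that
\begin{equation}\label{bulk}
\|T_u-M_{e_ub}\|_\ell\lesssim1/x.
\end{equation}
For $j\in\N_0$, the function $1-b$ and its derivatives up to order $\lceil\ell\rceil+2$ are $\lesssim(j+1)/x$ in modulus on $[j-1,j+1]$. If $j+1\le x/4$, this holds because $b(v)=(1-v/x)^k$ there. Otherwise it suffices that $b$ and these derivatives are bounded on $[-1,\infty)$, uniformly in $x$. This is true, since on that half-line $b(v)=0$ unless $\frac12\le x-v\le2x$.

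Choose $\eta\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\eta(\cdot-j)=1$, and let $\varphi_j=e_u\,(1-b)\,\eta(\cdot-j)$. By \eqref{smooth}
\[
\sum_{j\ge0}\|\varphi_j\|_{A_\ell}\lesssim\sum_{j\ge0}e^{-uj}\,\frac{j+1}x\lesssim\frac1x.
\]
Hence $\sum_{j\ge0}M_{\varphi_j}$ converges in the operator norm of the Banach space $\Hl$. Comparing coefficients shows that its sum is $T_u-M_{e_ub}$, which proves \eqref{bulk}.

Next, $\chi_{-1}=1$ on the support of $\chi_0$, and the $A_\ell$-norms of the two functions $e^{\pm u(x-\cdot)}\chi_{-1}$ do not depend on $x$. Multiplying by them and using \eqref{opnorm}, we get
\[
\|e_ug\chi_0\|_{\lambda,\ell}\asymp e^{-ux}E_{k,\ell}(x).
\]
The first claim now follows from \eqref{split}, \eqref{bulk} and Lemma~\ref{local}, as $e^{-ux}\log(1+x)\lesssim1/x$.

Finally, for $x>\lambda_2$ the operator $T_u-T_uR_x^{\lambda,k}$ has the eigenvalue
\[
e^{-u\lambda_2}\big(1-(1-\lambda_2/x)^k\big).
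\]
Since $\lambda_2>0$, this gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abscissa}]
By Theorem~\ref{norms}, and by \eqref{max} and Lemma~\ref{local} if $k>\ell$,
\[
\limsup_{x\to\infty}\frac{\log\|R_x^{\lambda,k}\|_\ell}x=\sigma_\lambda(k,\ell).
\]
So (1) and (2) follow from Proposition~\ref{error}, and (1) implies the inequality in (3).

For the equality, we claim that for real $u\ne0$ with $u<\sigma_\lambda(k,\ell)$
\begin{equation}\label{unbounded}
\sup_{x\ge1}\ \sup_{\|f\|_{\infty,\ell}\le1}|R_x^{\lambda,k}(f)(u)|=\infty.
\end{equation}
If $u<0$, test with the functions $e^{-\lambda_ns}$. If $u>0$, then by \eqref{opnorm} the inner supremum equals $\|T_uR_x^{\lambda,k}\|_\ell$. This is at least $\varepsilon_{k,\ell}(u,x)-\|T_u\|_\ell$, so (2) applies.

By the Banach--Steinhaus theorem, for each such $u$ the functions $f$ with $\sup_x|R_x^{\lambda,k}(f)(u)|=\infty$ form a residual set. They are not $(\lambda,k)$-summable at $u$, and so $\sigma_c^{\lambda,k}(f)\ge u$. It remains to intersect these sets over all rational $u$ in question.
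\end{proof}

\subsection{Bohr's theorem of order $\ell$}
Two examples separate the three forms of Bohr's theorem. In both we put $K_p=\lceil e^{p^2}\rceil$ for $p\in\N$.

\begin{Exam}\label{onesided}
Let
\[
\Lambda=\{3p-2^{-j}\colon p\in\N,\ 1\le j\le K_p\}.
\]
Then $N^-(3p)\ge K_p$, and we claim that $N^\pm(x)\le5$ for all $x$. All points of a chain at $x$ belong to the same $p$. Put $d=3p-x$. The points $3p-2^{-j}$ to the right of $x$ are those with $2^{-j}<d$. All but at most one of them have $2^{-j}<d/2$, so that their distance from $x$ lies in $(d/2,d)$. Hence a chain has at most two points to the right of $x$, which proves the claim.

Thus for every $\ell\in\N$ both \eqref{max} and \eqref{approx} hold with $k=\ell$. For every other $\ell>0$ we have $\sigma_\lambda(\ell,\ell)=\infty$, so the generic $f\in\Hl$ is nowhere $(\lambda,\ell)$-summable.
\end{Exam}

\begin{Exam}\label{twosided}
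Choose successively numbers $v_{p,j}$, where $p\in\N$ and $1\le j\le K_p$, which are linearly independent over $\Q$ and satisfy
\[
4^{-j}<(-1)^j(v_{p,j}-3p)<2\cdot4^{-j}.
\]
For the resulting frequency $N^\pm(3p)\ge K_p$, so $\sigma_\lambda(\ell,\ell)=\infty$ for $\ell\in\N$. On the other hand, for $f\in H^\lambda_{\infty,0}$ Kronecker's theorem gives
\[
\sum_{\lambda_n<x}|a_n(f)|\Big(1-\frac{\lambda_n}x\Big)=\|R_x^{\lambda,1}(f)\|_{\infty,0},
\]
which is bounded by \eqref{max}. Hence $\sum|a_n(f)|<\infty$, and Bohr's theorem of order $0$ holds. This use of linear independence goes back to Bohr.
\end{Exam}

\begin{proof}[Proof of Theorem~\ref{bohr}]
The characterization is Theorem~\ref{abscissa},(3) with $k=\ell$. It shows that `some' and `every' are equivalent in (b) and in (c).

(a)$\Rightarrow$(b). A subsequence of a chain is a chain, so $N^-$ is subadditive under unions. We may therefore assume that $\lambda$ itself satisfies (NC). Fix $\delta>0$ with its constant $C$, let $x\ge2$, and put $K=\lceil Ce^{\delta x}\rceil$. Suppose that $v_1<\dots<v_N<x$ is a chain at $x$ with $N>K$. Apply (NC) to $\lambda_n=v_{N-K}\ge1$. The resulting $m$ satisfies $m-n\le K$, so $\lambda_m\le v_N<x$, and hence $\lambda_m-\lambda_n\le2^{1-(N-K)}$. Therefore
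\[
(N-K)\log2\le\log\frac{\lambda_m+\lambda_n}{\lambda_m-\lambda_n}\le K,
\]
and $N^-(x)\le3K$. As $\delta$ was arbitrary, $\log(1+N^-(x))=o(x)$.

(b)$\Rightarrow$(c) holds because $N^\pm\le2N^-+1$.

(c)$\Rightarrow$(d). By Theorem~\ref{critical} and Lemma~\ref{local},
\[
\|R_x^{\lambda,0}\|_0\lesssim\log(1+x)+N^\pm(x)\qquad(x\ge1).
\]
So Proposition~\ref{error} gives $\varepsilon_{0,0}(u,x)\to0$ for every $u>0$.

Examples~\ref{onesided} and~\ref{twosided} disprove the two converse implications.
\end{proof}

\subsection{Finite uniform order}
The uniform order $\nu_f$ of a holomorphic function $f$ on $[\re>0]$ is the infimum of all $\kappa\ge0$ such that $f(\sigma+it)=O(|t|^\kappa)$ as $|t|\to\infty$, uniformly in $\sigma>0$. We use the following two facts from \cite[Theorem~3.21]{DS}. Every $f\in H^\lambda_{\infty,\kappa}$ has $\nu_f\le\kappa$. If $f$ has a $\lambda$-Riesz germ and $\nu_f<\kappa$, then $f(\mu+\cdot)\in H^\lambda_{\infty,\kappa}$ for all $\mu>0$.

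\begin{Coro}\label{order}
Let $k,\ell,\sigma\ge0$. The following are equivalent:
\begin{itemize}
\item[(1)] Every $f$ with a $\lambda$-Riesz germ and $\nu_f\le\ell$ satisfies $\sigma_c^{\lambda,k}(f)\le\sigma$.
\item[(2)] $\inf_{\kappa>\ell}\sigma_\lambda(k,\kappa)\le\sigma$.
\end{itemize}
For $k=\ell$ and $p=\lfloor\ell\rfloor+1$ both are equivalent to
\begin{itemize}
\item[(3)] There are $\beta,c>0$ such that $\lambda_{n+p}-\lambda_n\ge ce^{-\beta\lambda_n}$ for all $n$.
\end{itemize}
\end{Coro}

For $k=\ell=0$, condition (3) is (BC). Its sufficiency is a classical result of Landau--Schnee type, and the corollary shows that it is also necessary.

\begin{proof}
The implication (2)$\Rightarrow$(1) follows from Theorem~\ref{abscissa},(3), applied to the translates $f(\mu+\cdot)$.

Assume (1) and let $u>\sigma$. The functionals $f\mapsto R_x^{\lambda,k}(f)(u)$, $x\ge1$, are pointwise bounded on the Fr\'echet space $\bigcap_{\kappa>\ell}H^\lambda_{\infty,\kappa}$. By the Banach--Steinhaus theorem there are $\kappa>\ell$ and $C>0$ such that
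\[
|R_x^{\lambda,k}(P)(u)|\le C\|P\|_{\infty,\kappa}
\]
for all $x\ge1$ and all $\lambda$-Dirichlet polynomials $P$. Given $f\in H^\lambda_{\infty,\kappa}$, take $P=M_\varphi f$ with $\varphi(v)=\chi(v/(2x))$. Then $P$ and $f$ have the same $x$th Riesz mean, and $\|P\|_{\infty,\kappa}\le\|\chi\|_{A_\kappa}\|f\|_{\infty,\kappa}$. So the functionals are uniformly bounded on $H^\lambda_{\infty,\kappa}$, and \eqref{unbounded} yields $\sigma_\lambda(k,\kappa)\le u$. This proves (2).

Finally, $G_n(\ell,\kappa)=\delta_{n,p}^{\ell-\kappa}$ for $\ell<\kappa\le p$. So for $k=\ell$ the infimum in (2) is $0$ if $\log(1/\delta_{n,p})=O(\lambda_n)$, and is $\infty$ otherwise. This growth condition implies (3), since $\delta_{n,p}\le\lambda_{n+p}-\lambda_n$. Conversely, if $\delta_{n,p}<1$, then $\lambda_n$ and its $p$ nearest neighbours form a block $\lambda_q,\dots,\lambda_{q+p}$ with $q\le n$ and diameter at most $2\delta_{n,p}$. So (3) gives $2\delta_{n,p}\ge ce^{-\beta\lambda_n}$.
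\end{proof}

\section{\bf Appendix}

\subsection{Proof of Lemma~\ref{saksman}}
Let $f\in\Hl$, let $p>\ell$ be an integer, and let $c>0$. Perron's formula \cite[Theorem~3.5]{DS} states that for $y>0$
\[
\sum_na_n(f)(y-\lambda_n)_+^p=\frac{p!}{2\pi}\int_\R\frac{f(c+it)}{(c+it)^{p+1}}\,e^{y(c+it)}\,dt,
\]
where the integral converges absolutely. For $y\le0$ both sides vanish, as one sees by moving the line of integration to the right. For $\varphi\in C_c^\infty(\R)$ we have Taylor's formula
\begin{equation}\label{taylor}
\varphi(v)=\frac{(-1)^{p+1}}{p!}\int_\R\varphi^{(p+1)}(y)(y-v)_+^p\,dy.
\end{equation}
Multiply Perron's formula by $(-1)^{p+1}\varphi^{(p+1)}(y)/p!$ and integrate over $y$. By \eqref{taylor}, Fubini's theorem and integration by parts,
\[
\langle f,\varphi\rangle=\frac1{2\pi}\int_\R f(c+it)\int_\R\varphi(y)e^{y(c+it)}\,dy\,dt.
\]
The inner integral decays faster than any power of $|t|$, uniformly for $0<c\le1$. Now use $|f(c+it)|\le\|f\|_{\infty,\ell}(1+c+|t|)^\ell$ and let $c\to0$.\qed

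\subsection{Taylor's formula of fractional order}
The following standard fact is the inversion formula for Weyl's fractional derivative.

\begin{Lemm}\label{weyl}
For $k>0$ there is a linear map $\phi\mapsto h$ from $C_c^\infty((-1,1))$ to $L_1((-\infty,1))$ such that
\[
\phi(w)=\int_{-\infty}^1h(y)(y-w)_+^k\,dy,\qquad w\in\R.
\]
\end{Lemm}

\begin{proof}
For $k\in\N$ this is \eqref{taylor} with $p=k$. Otherwise let $m=\lceil k\rceil$ and
\[
h(y)=\frac{(-1)^{m+1}}{\Gamma(k+1)\Gamma(m-k)}\int_y^\infty\phi^{(m+1)}(z)(z-y)^{m-k-1}\,dz.
\]
This function is bounded and vanishes for $y\ge1$. For $y\le-2$, integrating by parts $m+1$ times gives $h(y)=O(|y|^{-k-2})$. So $h$ is integrable. The formula follows from Fubini's theorem, from \eqref{taylor} with $p=m$, and from the identity
\[
\int_w^z(y-w)^k(z-y)^{m-k-1}\,dy=\frac{\Gamma(k+1)\Gamma(m-k)}{m!}\,(z-w)^m.\qedhere
\]
\end{proof}

\end{document}
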